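\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\title{Sharp regularity of solutions to the hysteresis-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation with a non-ideal relay as the source term. The known bounds for $\partial_tu$ and $D^2u$ depend, in an unspecified way, on the distance $\rho_0$ to the vertical part of the free boundary.

We prove that $\partial_tu$ and $\Delta u$ are locally bounded in every dimension, with no assumption on the free boundary and uniformly in the thresholds. Hence in one space dimension every solution is locally in $W^{2,1}_\infty$. In higher dimensions $D^2u$ grows at most like $\log(1/\rho_0)$. This rate is attained, even by a transversal solution of the Neumann problem with an analytic initial function. The estimates also hold for weak solutions with the completed relay.
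\end{abstract}

\section{Introduction.}

This paper is devoted to pointwise bounds for the derivatives of solutions to the equation
\begin{equation}\label{main}
H[u]=h[u]\quad\text{in}\quad Q=\mathcal U\times\,]0,T],
\end{equation}
where $H=\Delta-\partial_t$, $\mathcal U\subset\R^n$ is a domain, and $h$ is the non-ideal relay with thresholds $\alpha<\beta$.

The relay acts on $u\in C(\overline Q)$ separately at each point $x$. It starts from a given initial phase $h[u](x,0)\in\{\pm1\}$ and satisfies, for all $t\geqslant0$,
$$
h[u](x,t)=-1\quad\text{if }u(x,t)\leqslant\alpha,\qquad h[u](x,t)=1\quad\text{if }u(x,t)\geqslant\beta .
$$
While $\alpha<u(x,t)<\beta$, it keeps the value it had at the last moment when $u(x,\cdot)$ was outside $]\alpha,\beta[$, or the initial phase if there was no such moment. A \emph{strong solution} is a function $u\in W^{2,1}_q(Q)$, $q>n+2$, for which (\ref{main}) holds a.e.

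The two phases are separated by a free boundary. Where $\alpha<u<\beta$, this boundary does not move. We denote this vertical part by $\Gamma_v$.

\medskip
Equations of this kind go back to models of bacterial growth \cite{HJ80}; for the general theory of hysteresis see \cite{KP89,V94}. Global weak solutions for multivalued versions of the relay were constructed by Alt \cite{Al85} for $n=1$ and by Visintin \cite{V86} for all $n$. Strong solutions are known to exist for a short time if the initial data are \emph{transversal}, which means roughly that $Du\neq0$ where the relay switches. See \cite{GST13,GT12} for $n=1$, and the account of Curran's work in \cite{CGT16} for $n\geqslant2$.

The regularity theory was started by Apushkinskaya and Uraltseva. They proved \cite[Theorem 2.3]{AU15a} that a strong solution with $|u|\leqslant M$ satisfies, off the free boundary,
\begin{equation}\label{old}
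|\partial_tu(z)|+|D^2u(z)|\leqslant C(\rho_0,\epsilon,M,\beta-\alpha),
\end{equation}
where $\rho_0$ and $\epsilon$ are the parabolic distances from $z$ to $\Gamma_v$ and to the parabolic boundary of $Q$. They left open whether $\rho_0$ can be removed.

The later results known to us concern transversal solutions with $n=1$. For these, a bound independent of $\rho_0$ was announced in \cite{AU15b} under the assumption that $\Gamma_v$ consists of finitely many segments. Apushkinskaya, Tikhomirov and Uraltseva \cite{ATU24} proved that the phase boundary is Lipschitz for a short time if the initial function is transversal and belongs to $W^2_\infty$. In the limiting case $\alpha=\beta$ there is no memory and no $\Gamma_v$, and the $W^{2,1}_\infty$ estimate is due to Shahgholian, Uraltseva and Weiss \cite{SUW09}.

\medskip
We settle the question in all dimensions and without transversality. For $\partial_tu$ both $\rho_0$ and $\beta-\alpha$ can be removed from (\ref{old}), and the same is true for $D^2u$ if $n=1$. For $n\geqslant2$ we prove
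\begin{equation}\label{new}
|D^2u(z)|\leqslant C(n)\left(1+\frac M{\epsilon^2}+\log_+\frac{\min\{\epsilon,\sqrt{\beta-\alpha}\}}{\rho_0}\right),
\end{equation}
and show that the logarithmic term is sharp. In particular, $W^{2,1}_{\infty}$ regularity fails for $n\geqslant2$. The failure is not caused by rough data or by loss of transversality: a smooth transversal interface can leave a corner behind it. At threshold points with $Du=0$, on the other hand, $u$ always grows at most quadratically. In \cite[Lemma 5.1]{AU15a} this was proved only away from $\Gamma_v$.

The main new observation is Lemma~\ref{switch}: the relay cannot move down during a time step over which the difference quotient of $u$ exceeds a dimensional constant. It replaces all analysis of the free boundary in the estimate of $\partial_tu$. One-sided estimates of difference quotients were used earlier in \cite{AU15a,ATU24}. The application of Caffarelli's monotonicity formula to $(D_eu)_\pm$ is taken from \cite{SUW09,AU15a}. Our proof of quadratic growth follows the quadratic part of $u$ through the scales, an idea of Andersson, Lindgren and Shahgholian \cite{ALS13}, in the similarity variables of Giga and Kohn \cite{GK85}. The fixed point scheme in the last example is that of \cite{GST13,CGT16}.

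\medskip
Section 2 contains the notation and the statements of the results. The time derivative is estimated in Section 3. In Section 4 we derive a first logarithmic bound for $D^2u$. Section 5 provides two growth estimates, which are used in Section 6 to bring this bound to its final form. The examples are constructed in Section 7, and auxiliary facts on the heat equation are collected in Section 8.

\section{Notation and Preliminaries.}

We write $z=(x,t)$ for points of $\R^n\times\R$, $e_1,\dots,e_n$ for the standard basis of $\R^n$, $D$ for the spatial gradient, and $D_e$ for the derivative along a unit vector $e\in\R^n$. Further,
$$
Q_r^-(z^0)=B_r(x^0)\times\,]t^0-r^2,t^0[,\qquad
\dist_p(z,\mathcal D)=\sup\{r>0:Q_r^-(z)\cap\mathcal D=\emptyset\},
$$
with $\sup\emptyset=0$. The centre is omitted if it is the origin, and $\partial'$ denotes the parabolic boundary. We put $w_\pm=\max\{\pm w,0\}$, $\log_+s=\log\max\{s,1\}$ and
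$$
u^{(\tau)}(x,t)=\frac{u(x,t)-u(x,t-\tau)}{\tau},\qquad\tau>0 .
$$
A function $w$ is sub-caloric if $H[w]\geqslant0$ in the sense of distributions. Suprema are essential suprema. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$.

Only the following properties of the relay will be used.

\begin{dfn}\label{relaxed}
Let $\alpha\leqslant\beta$. A function $u\in C(Q)$ is a \emph{relaxed solution} if $H[u]=h$ in the sense of distributions, where $h:Q\to[-1,1]$ is measurable and, for a.e.\ $x\in\mathcal U$,
\begin{itemize}
\item[(R1)] $h(x,t)=-1$ if $u(x,t)<\alpha$, and $h(x,t)=1$ if $u(x,t)>\beta$;
\item[(R2)] $h(x,\cdot)$ is nonincreasing on every interval where $u(x,\cdot)<\beta$, and nondecreasing on every interval where $u(x,\cdot)>\alpha$.
\end{itemize}
\end{dfn}

Strong solutions are relaxed solutions. So are Visintin's weak solutions, since (R1) and (R2) are the defining properties of the completed relay (see \cite{V86}, \cite{CGT16}). For $\alpha=\beta$, (R2) follows from (R1), and we obtain the two-phase problem of \cite{SUW09}.

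The class of relaxed solutions is preserved by adding a constant, by $u\mapsto-u$ and by $u\mapsto\lambda^{-2}u(\lambda x,\lambda^2t)$, if the thresholds are changed accordingly. By Fact~\ref{linear}, $u$ is locally in $W^{2,1}_q$ for all $q<\infty$, and $Du$ is continuous in $Q$.

The free boundary $\Gamma$ is the set of points of $Q$ having no relative neighbourhood in which $h$ is a.e.\ constant. Thus $u$ is smooth in $Q\setminus\Gamma$. We set
$$
\Gamma_v=\Gamma\cap\{\alpha<u<\beta\},\qquad
\Lambda=\{z\in Q:\ Du(z)=0,\ u(z)\notin\,]\alpha,\beta[\,\}.
$$
For a strong solution, $\Gamma$ and $\Gamma_v$ are contained in the sets so denoted in \cite{AU15a}. Our estimates therefore hold a fortiori with the definitions used there. The set $\Lambda$ contains all points of $\Gamma$ where $u\in\{\alpha,\beta\}$ and $Du=0$.

In Sections 3--6, $u$ is a relaxed solution and
\begin{equation}\label{setting}
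z\in Q,\qquad Q_\epsilon^-(z)\subset Q,\qquad\osc_{Q_\epsilon^-(z)}u\leqslant M,\qquad K:=1+M\epsilon^{-2}.
\end{equation}
We also put $\rho_0=\dist_p(z,\Gamma_v)\in[0,\infty]$ and $d_0=\dist_p(z,\Lambda)$.

\begin{thm}\label{main-thm}
Let $u$ be a relaxed solution, and let (\ref{setting}) hold.
\begin{itemize}
\item[(i)] We have $|\partial_tu|+|\Delta u|\leqslant CK$ a.e.\ in $Q^-_{\epsilon/2}(z)$. In particular, if $n=1$, then $u\in W^{2,1}_{\infty,loc}(Q)$.
\item[(ii)] If $z\in\Lambda$, then $|u-u(z)|\leqslant CKr^2$ in $Q_r^-(z)$ for all $r\leqslant\epsilon$.
\item[(iii)] If $z\notin\Gamma$, then
$$
|D^2u(z)|\leqslant C\left(K+\log_+\frac L{\rho_0}\right),\qquad L=\min\left\{\epsilon,\sqrt{\beta-\alpha},\,d_0\right\}.
$$
\end{itemize}
The constant $C$ depends only on $n$.
\end{thm}

\begin{proof}
The three assertions are Lemmas~\ref{ut-local}, \ref{quadratic} and \ref{hessian}.
\end{proof}

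For the standard boundary value problems the first estimate is global.

\begin{thm}\label{global-thm}
Let $\mathcal U$ be a bounded domain with smooth boundary. Let $u\in W^{2,1}_q(Q)$, $q>n+2$, be a relaxed solution satisfying the homogeneous Dirichlet or Neumann condition on $\partial\mathcal U\times\,]0,T]$. If $\varphi=u(\cdot,0)\in W^2_q(\mathcal U)$ and $\Delta\varphi$ is bounded, then
$$
\sup_Q|\partial_tu|\leqslant C(\mathcal U,T)\Big(1+\sup_{\mathcal U}|\Delta\varphi|\Big).
$$
\end{thm}

The term $K$ in Theorem~\ref{main-thm} is needed already for the equation $H[u]=1$. The next theorem shows that the logarithm in (\ref{new}) is needed too.

\begin{thm}\label{sharp-thm}
Let $n\geqslant2$ and $\alpha<\beta$.
\begin{itemize}
\item[(a)] Let $\epsilon>0$, $L_0=\min\{\epsilon,\sqrt{\beta-\alpha}\}$ and $0<\rho\leqslant cL_0$. There are a strong solution $u$ and a point $z\notin\Gamma$ such that (\ref{setting}) holds with $K\leqslant C$, $\rho\leqslant\rho_0\leqslant4\rho$, and
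$$
|D^2u(z)|\geqslant c\log(L_0/\rho)-C .
$$
\item[(b)] There is a strong solution $u<\beta$ of the homogeneous Neumann problem in a cube with the following properties. The initial function $\varphi$ is a trigonometric polynomial, the initial phase is $1$ exactly where $\varphi>\alpha$, and $Du\ne0$ on $\{u=\alpha\}$ for all $t\in[0,T]$. Nevertheless, there are points $z_k\notin\Gamma$, converging to an interior point of $Q$, such that
$$
\rho_0(z_k)\to0,\qquad\liminf_{k\to\infty}\frac{|D^2u(z_k)|}{\log(1/\rho_0(z_k))}>0 .
$$
\end{itemize}
\end{thm}

Theorem~\ref{global-thm} is proved in Section 3, and Theorem~\ref{sharp-thm} in Section 7.

\section{Estimates of $\partial_tu$}

\begin{lemma}\label{switch}
Let (R1) and (R2) hold at a point $x$, and let $0<2\tau<t\leqslant T$. Suppose that on $[t-2\tau,t]$ the function $u(x,\cdot)$ differs from an affine function by at most $A\tau$. Then
$$
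u^{(\tau)}(x,t)>4A\quad\Longrightarrow\quad h(x,t)\geqslant h(x,t-\tau).
$$
\end{lemma}

\begin{proof}
We omit $x$. The slope of the affine function is at least $u^{(\tau)}(t)-2A>2A$. Therefore
\begin{equation}\label{chord}
u(a)<u(b)\quad\text{whenever}\quad a,b\in[t-2\tau,t],\quad b-a\geqslant\tau .
\end{equation}
Assume that $h(t)<h(t-\tau)$. Then $h(t)<1$, so $u(t)\leqslant\beta$ by (R1). By (\ref{chord}), $u<\beta$ on $[t-2\tau,t-\tau]$. Now (R2) gives $h(t-2\tau)\geqslant h(t-\tau)>-1$, so $u(t-2\tau)\geqslant\alpha$. By (\ref{chord}) again, $u>\alpha$ on $[t-\tau,t]$. Then (R2) gives $h(t)\geqslant h(t-\tau)$, a contradiction.
\end{proof}

The approximation required in this lemma follows from the boundedness of $H[u]$ alone.

\begin{lemma}\label{ut-local}
Assertion (i) of Theorem~\ref{main-thm} holds.
\end{lemma}

\begin{proof}
After a translation and a scaling we have $z=0$, $\epsilon=1$, $u(0)=0$ and $|u|\leqslant M$ in $Q_1^-$. Let $\tau$ be so small that $r:=\sqrt{2\tau}\leqslant\min\{1/16,1/K\}$. Given $(x,t)\in Q^-_{3/4}$, apply Fact~\ref{approx} at this point with $R=1/8$. It shows that $u(x,\cdot)$ differs on $[t-2\tau,t]$ from an affine function by at most $Cr^2(1+Mr)\leqslant A\tau$, where $A=A(n)$.

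By Lemma~\ref{switch},
$$
H[u^{(\tau)}]=\frac{h(x,t)-h(x,t-\tau)}{\tau}\geqslant0\quad\text{a.e.\ in}\quad Q^-_{3/4}\cap\{u^{(\tau)}>4A\}.
$$
Hence $(u^{(\tau)}-4A)_+$ is sub-caloric in $Q^-_{3/4}$ by Fact~\ref{sub}. Facts~\ref{sub} and \ref{linear} now give
$$
\sup_{Q^-_{1/2}}u^{(\tau)}\leqslant4A+C\|u^{(\tau)}\|_{L^2(Q^-_{3/4})}\leqslant4A+C\|\partial_tu\|_{L^2(Q^-_{7/8})}\leqslant CK .
$$
Letting $\tau\to0$ we get $\partial_tu\leqslant CK$. The same argument applies to $-u$. Finally, $\Delta u=\partial_tu+h$.
\end{proof}

\begin{remark}
The function $u=\alpha+|t-t^0|$ is a strong solution near $t=t^0$. So $\partial_tu$ need not be continuous, and $(\partial_tu)_+$ need not be sub-caloric. The truncation at a positive level is thus essential.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{global-thm}]
Put $B=1+\sup|\Delta\varphi|$ and $F=\Delta\varphi-h$. In this proof $C$ depends on $\mathcal U$ and $T$. Since $u$ and $Du$ are continuous in $\overline Q$, the function $\varphi$ satisfies the boundary condition. With the semigroup of Fact~\ref{semigroup} we have
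\begin{equation}\label{duhamel}
u(t)=\varphi+\int_0^te^{(t-s)\Delta}F(s)\,ds,\qquad|F|\leqslant B .
\end{equation}
Thus $|u(t)-\varphi|\leqslant Bt$, and $|u^{(\tau)}|\leqslant3B$ at $t=2\tau$.

Let $2\tau<t^0\leqslant T$ and $t\in[t^0-2\tau,t^0]$. Split the integral in (\ref{duhamel}) at $s=\max\{0,t^0-3\tau\}$. The later part is bounded by $3B\tau$. In the earlier part $t-s\geqslant\tau$, so its second derivative in $t$ is bounded by $CB\int_\tau^\infty\sigma^{-2}d\sigma=CB/\tau$. By Taylor's formula, the hypothesis of Lemma~\ref{switch} holds at $t^0$ with $A=CB$, and we may assume $A\geqslant B$.

Consequently, $H[u^{(\tau)}]\geqslant0$ a.e.\ on the set where $t>2\tau$ and $u^{(\tau)}>4A$. Multiplying by $w=(u^{(\tau)}-4A)_+$ and integrating by parts, we find that $\int_{\mathcal U}w^2dx$ is nonincreasing for $t\geqslant2\tau$. It vanishes at $t=2\tau$, so $u^{(\tau)}\leqslant4A$. It remains to let $\tau\to0$ and to repeat the argument for $-u$.
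\end{proof}

\begin{remark}
The constant in Lemma~\ref{switch} does not involve the thresholds. Hence both proofs apply unchanged if $h$ is an average of relays with different thresholds with respect to a probability measure, that is, a Preisach operator.
\end{remark}

\section{Sub-Caloricity of $D_eu$ and a Logarithmic Bound}

The first lemma is a version of \cite[Lemma 4.2]{AU15a}. We give a proof that works for relaxed solutions and uses no regularity of $\Gamma$.

\begin{lemma}\label{subcaloric}
For every direction $e$, the functions $(D_eu)_\pm$ are sub-caloric in any open set $\mathcal D\subset Q\setminus\Gamma_v$.
\end{lemma}

\begin{proof}
In $\mathcal D\setminus(\{u=\alpha\}\cup\{u=\beta\})$ the function $h$ coincides a.e.\ with a locally constant function, which we again call $h$. Take a ball in $\mathcal D\cap\{D_eu>0\}$. On each chord of this ball parallel to $(e,0)$ the function $u$ is strictly increasing. So the chord meets each threshold at most once, and $h$ takes on it, in this order, some of the following values: $-1$ where $u<\alpha$, one constant from $[-1,1]$ where $\alpha<u<\beta$, and $1$ where $u>\beta$.

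Thus $h$ is nondecreasing in the direction $e$, and $H[D_eu]=D_eh\geqslant0$ in $\mathcal D\cap\{D_eu>0\}$. By Fact~\ref{sub}, $(D_eu)_+$ is sub-caloric in $\mathcal D$. For $(D_eu)_-$ replace $e$ by $-e$.
\end{proof}

\begin{lemma}\label{log}
Let (\ref{setting}) hold and $z\notin\Gamma$. For every $R\in\,]0,\epsilon/2]$ and every affine function $\ell=\ell(x)$,
$$
|D^2u(z)|\leqslant C\Big(K+R^{-2}\sup_{Q_R^-(z)}|u-\ell|+\log_+\frac R{\rho_0}\Big).
$$
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $B$, and let $r=\min\{\rho_0,R/2\}>0$. Estimate (\ref{osc-grad}) of Fact~\ref{approx}, applied to $u-\ell$, gives
$$
|Du-Du(z)|\leqslant CBr\quad\text{in}\quad Q^-_{r/2}(z).
$$
Choose a unit vector $\nu$ such that $Du(z)$ is a multiple of $\nu$, and let $e\perp\nu$. Then $D_eu(z)=0$ and $|D_eu|\leqslant CBr$ in $Q^-_{r/2}(z)$. This cylinder does not meet $\Gamma_v$, so Lemma~\ref{subcaloric} and Fact~\ref{ACF} yield $|D(D_eu)(z)|\leqslant CB$.

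In an orthonormal basis containing $\nu$, this bounds all entries of $D^2u(z)$ except $D_\nu D_\nu u(z)$. That entry is then controlled by the trace, since $|\Delta u(z)|\leqslant CK$ by Lemma~\ref{ut-local}.
\end{proof}

\section{Quadratic Growth Estimates}

We now find two situations in which $u$ is within $CKR^2$ of an affine function for some $R$ much smaller than $\epsilon$. The monotonicity formula is not available near $\Gamma_v$, and the first lemma uses only (R1) instead.

\begin{lemma}\label{quadratic}
Assertion (ii) of Theorem~\ref{main-thm} holds.
\end{lemma}

\begin{proof}
We may assume $z=0$, $\epsilon=1$ and, passing to $-u$ if necessary, $u(0)\leqslant\alpha$. Put $v=u-u(0)-t$. Then $H[v]=h+1\in[0,2]$. Where $h+1>0$ we have $u\geqslant\alpha\geqslant u(0)$, and hence $v\geqslant-t$.

\emph{Step 1: similarity variables.} Fix $\zeta\in C_0^\infty(B_{1/2})$ with $\zeta=1$ in $B_{1/4}$. By Fact~\ref{linear}, for $-1/4\leqslant t<0$,
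$$
H[\zeta v]=g+f,\qquad g=(h+1)\chi_{B_{1/4}},\qquad|f|\leqslant CK,\qquad f=0\ \text{for }x\in B_{1/4}.
$$
For $s\geqslant s_0=\log4$ set $x=e^{-s/2}y$, $t=-e^{-s}$ and $V(y,s)=e^s(\zeta v)(x,t)$. We regard $g$ and $f$ as functions of $(y,s)$. Then
\begin{equation}\label{OU}
\partial_sV=\mathcal AV-F,\qquad\mathcal A=\Delta-\tfrac12\,y\cdot D+1,\qquad F=g+f,
\end{equation}
and
\begin{equation}\label{sign}
0\leqslant g\leqslant2,\qquad V\geqslant1\quad\text{a.e.\ on }\{g>0\}.
\end{equation}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$, where $d\gamma=(4\pi)^{-n/2}e^{-|y|^2/4}dy$. Since $f=0$ for $|y|<e^{s/2}/4$, we have
$$
\|f(s)\|\leqslant CKe^{-s},\qquad\|F(s)\|\leqslant CK,\qquad\|V(s_0)\|\leqslant CK .
$$
Since $v(0)=0$ and $Dv(0)=0$, Fact~\ref{linear} also gives $\|V(s)\|\leqslant CKe^{s/4}$.

The operator $\mathcal A$ is self-adjoint in $L^2(\gamma)$ and acts on Hermite polynomials of degree $k$ as multiplication by $1-k/2$. Write $V=X+Y+Z$, where the three terms collect the degrees $k\leqslant1$, $k=2$ and $k\geqslant3$. Let $\Pi$ be the projection onto the degrees $k\leqslant1$.

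For $k=0,1$, the bound $\|V\|=o(e^{s/2})$ and (\ref{OU}) force the components of degree $k$ to satisfy
$$
V_k(s)=\int_s^\infty e^{(1-k/2)(s-\sigma)}F_k(\sigma)\,d\sigma .
$$
For the higher degrees we integrate (\ref{OU}) forward from $s_0$. This gives
\begin{equation}\label{modes}
\|X(s)\|+\|Z(s)\|\leqslant CK,\qquad\|Y(s)\|\leqslant CKs .
\end{equation}

\emph{Step 2: an energy inequality.} From (\ref{OU}), for a.e.\ $s$,
\begin{align*}
\tfrac12\tfrac d{ds}\|V\|^2&\leqslant\|X\|^2-\langle F,V\rangle,\\
\tfrac12\tfrac d{ds}\|X\|^2&\geqslant\tfrac12\|X\|^2-\|\Pi F\|\,\|X\|\geqslant\tfrac14\|X\|^2-\|\Pi F\|^2 .
\end{align*}
Hence the locally absolutely continuous function $E=\|V\|^2-4\|X\|^2$ satisfies
\begin{equation}\label{energy}
\tfrac12E'\leqslant4\|\Pi F\|^2-\langle F,V\rangle\leqslant8\|\Pi g\|^2-\langle g,V\rangle+CK^2se^{-s}.
\end{equation}

We claim that there is $C_1=C_1(n)$ such that
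\begin{equation}\label{claim}
8\|\Pi g\|^2\leqslant\langle g,V\rangle\quad\text{whenever}\quad\|Y\|\geqslant C_1K .
\end{equation}
Put $\eta=\int g\,d\gamma$. The range of $\Pi$ is spanned by $1,y_1,\dots,y_n\in L^4(\gamma)$. H\"older's inequality therefore gives
$$
8\|\Pi g\|^2\leqslant C\|g\|^2_{L^{4/3}(\gamma)}\leqslant C_2\,\eta^{3/2}.
$$
By (\ref{sign}), $\langle g,V\rangle\geqslant\eta$. This proves (\ref{claim}) if $\eta\leqslant\eta_0:=C_2^{-2}$.

Let $\eta>\eta_0$. The zero set of a nonzero polynomial has measure zero, and $Y$ belongs to a fixed finite-dimensional space of polynomials. By compactness of its unit sphere, there is $\mu=\mu(n)>0$ such that $\gamma\{|Y|<\mu\|Y\|\}\leqslant\eta_0/4$. The integral of $g$ over the complement of this set is at least $\eta_0/2$. Using (\ref{sign}) and (\ref{modes}), we get
$$
\langle g,V\rangle=\langle g,|V|\rangle\geqslant\langle g,|Y|\rangle-2\|X+Z\|\geqslant\tfrac12\mu\eta_0\|Y\|-CK .
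$$
For $C_1$ large the right-hand side is at least $32\geqslant8\|\Pi g\|^2$. This proves (\ref{claim}).

\emph{Step 3: conclusion.} At $s=s_0$, and whenever $\|Y\|\leqslant C_1K$, we have $E\leqslant CK^2$. At almost all other times $E'\leqslant CK^2se^{-s}$, by (\ref{energy}) and (\ref{claim}). Hence $E\leqslant CK^2$ for all $s\geqslant s_0$, and so $\|V(s)\|\leqslant CK$. In the original variables this implies
$$
r^{-n}\int_{B_r}|u(x,-r^2)-u(0)|^2dx\leqslant CK^2r^4\quad\text{for}\quad r\leqslant1/4 .
$$
By Fact~\ref{approx} with $R=1/2$, there is a caloric polynomial $P$ of parabolic degree at most two with $|u-u(0)-P|\leqslant CKr^2$ in $\overline{Q_r^-}$. Thus the mean square of $P(\cdot,-r^2)$ over $B_r$ is at most $CK^2r^4$. Such a polynomial is determined by one time slice. By scaling and equivalence of norms, $|P|\leqslant CKr^2$ in $Q_r^-$. This proves the lemma for $r\leqslant1/4$, and for larger $r$ it is obvious.
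\end{proof}

The second lemma expresses the fact that memory is not felt on scales larger than $\sqrt{\beta-\alpha}$.

\begin{lemma}\label{two-phase}
Let (\ref{setting}) hold, and let $0<R:=\sqrt{\beta-\alpha}\leqslant\epsilon/4$. Then there is an affine function $\ell(x)$ such that $|u-\ell|\leqslant CKR^2$ in $Q_R^-(z)$.
\end{lemma}

\begin{proof}
In $\mathcal C=Q^-_{\epsilon/2}(z)$ we solve, for $k\in\mathbb N$, the problem
$$
H[v_k]=\tanh\big(k(v_k-\alpha)\big),\qquad v_k=u\quad\text{on}\quad\partial'\mathcal C .
$$
The nonlinearity is bounded and Lipschitz, so $v_k$ exists, and $v_k-u$ is bounded in $W^{2,1}_q(\mathcal C)$ for every $q<\infty$. Along a subsequence, $v_k\to v$ uniformly and $H[v_k]\to g$ weakly. Here $H[v]=g$, $|g|\leqslant1$, and $g=\pm1$ where $\pm(v-\alpha)>0$. So $v$ is a relaxed solution with both thresholds equal to $\alpha$.

We claim that
\begin{equation}\label{comparison}
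0\leqslant u-v\leqslant\beta-\alpha\quad\text{in}\quad\mathcal C .
\end{equation}
On the set $\{u-v>\beta-\alpha\}$ either $v<\alpha$ and $g=-1$, or $u>\beta$ and $h=1$. In both cases $H[u-v]\geqslant0$. On the set $\{u<v\}$ either $v>\alpha$ and $g=1$, or $u<\alpha$ and $h=-1$. In both cases $H[u-v]\leqslant0$. The maximum principle gives (\ref{comparison}). In particular, $\osc_{\mathcal C}v\leqslant M+\epsilon^2$.

For $v$ the vertical part of the free boundary is empty. Apply Lemmas~\ref{ut-local} and \ref{log} to $v$, the latter with a constant affine function and radius $\epsilon/8$. We obtain
$$
|\partial_tv|+|D^2v|\leqslant CK\quad\text{in}\quad Q^-_{\epsilon/4}(z)\setminus\{v=\alpha\}.
$$
On $\{v=\alpha\}$ these derivatives vanish a.e. Thus we recover the $W^{2,1}_\infty$ bound of \cite{SUW09}. It follows that $v$ differs in $Q_R^-(z)$ from the affine Taylor polynomial $\ell(x)$ of its top slice by at most $CKR^2$. Together with (\ref{comparison}) this proves the lemma.
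\end{proof}

\section{Estimates of $D^2u$}

\begin{lemma}\label{hessian}
Assertion (iii) of Theorem~\ref{main-thm} holds.
\end{lemma}

\begin{proof}
We use Lemma~\ref{log} with a suitable choice of $R$ and $\ell$.

If $L\geqslant\epsilon/4$, take $R=\epsilon/4$ and $\ell=u(z)$. The same choice works if $\alpha=\beta$, since then $\rho_0=\infty$.

If $0<L=\sqrt{\beta-\alpha}<\epsilon/4$, take $R=L$ and $\ell$ from Lemma~\ref{two-phase}.

There remains the case $L=d_0<\epsilon/4$. For any $R\in\,]d_0,\epsilon/4[$ there is a point $z^0\in\Lambda\cap Q_R^-(z)$, and $Q^-_{\epsilon/2}(z^0)\subset Q_\epsilon^-(z)$. By Lemma~\ref{quadratic}, $|u(\cdot,t^0)-u(z^0)|\leqslant CKR^2$ in $B_{2R}(x^0)$. This ball contains the base of $Q_R^-(z)$. By Lemma~\ref{ut-local}, it follows that $|u-u(z^0)|\leqslant CKR^2$ in all of $Q_R^-(z)$. Now take $\ell=u(z^0)$ and let $R\downarrow d_0$.
\end{proof}

\section{Sharpness of the Estimates}

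Let $n\geqslant2$. Both examples rest on the classical fact that the Newtonian potential of a corner has unbounded second derivatives. We need a version that is stable under small Lipschitz perturbations.

\begin{lemma}\label{wedge}
For every $\kappa\in\,]0,1]$ there are $\theta\in\,]0,\kappa/4]$ and $c_\kappa>0$ with the following property. Let $S\subset B_R$ be a measurable set such that
\begin{equation}\label{wedge-cond}
B_R\cap\{y_1-\kappa|y_2|>\theta|y|\}\subset S\subset\{y_1-\kappa|y_2|\geqslant-\theta|y|\},
\end{equation}
and let $\Psi$ be its Newtonian potential, $\Delta\Psi=\chi_S$. Then for $0<r\leqslant R/2$ we have $B_{r/4}(re_1)\subset S$ and
$$
(D_{22}-D_{11})\Psi(re_1)\geqslant c_\kappa\log(R/r)-C .
$$
\end{lemma}

\begin{proof}
In $B_{r/4}(re_1)$ we have $y_1-\kappa|y_2|>r/2>\theta|y|$, which gives the inclusion. The Hessian of the potential of a ball at its centre is a multiple of the identity. Therefore, with $x=re_1$,
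$$
(D_{22}-D_{11})\Psi(x)=\int_{S\setminus B_{r/4}(x)}k(x-y)\,dy,\qquad k(y)=\frac n{|\partial B_1|}\,\frac{y_1^2-y_2^2}{|y|^{n+2}} .
$$
The part of the integral over $B_{2r}$ is bounded by $C$. For $|y|\geqslant2r$ we have $|k(x-y)-k(y)|\leqslant Cr|y|^{-n-1}$. So the integral equals $\int_{S\setminus B_{2r}}k(y)\,dy$ up to an error bounded by $C$.

Put $\phi=\arctan(1/\kappa)\in\,]0,\pi/2[$. The integral of $k$ over $\partial B_1\cap\{y_1>\kappa|y_2|\}$ is a positive multiple of $\int_{-\phi}^\phi\cos2\omega\,d\omega=\sin2\phi>0$. The area of the set $\partial B_1\cap\{|y_1-\kappa|y_2||\leqslant\theta\}$ tends to zero with $\theta$. Hence, for $\theta$ small, (\ref{wedge-cond}) implies $\int_{S\cap\partial B_s}k\geqslant c_\kappa/s$ for a.e.\ $s<R$. Integration over $2r<s<R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-thm}(a)]
In the plane, let $S=\{y\in B_1:y_1>|y_2|\}$ and $U=|y|^2/4-2\Psi$. Since $\Psi$ is continuous and grows logarithmically, $-C_0\leqslant U\leqslant C_0(1+|y|^2)$ for some $C_0\geqslant1$. Put $\lambda=L_0/\sqrt{8C_0}$ and
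$$
u(x,t)=\frac{\alpha+\beta}2+\lambda^2U\Big(\frac{x_1}\lambda,\frac{x_2}\lambda\Big)\quad\text{in}\quad Q=B_{2\epsilon}\times\,]0,2\epsilon^2].
$$
Then $u>\alpha$ everywhere, $u<\beta$ where $x_1^2+x_2^2\leqslant\lambda^2$, and $\osc_Qu\leqslant C\epsilon^2$. So $H[u]=1-2\chi_{\lambda S}(x_1,x_2)$ is an admissible initial phase, and the relay never switches. Thus $u$ is a strong solution.

For $\rho\leqslant\lambda/8$ take $z=(4\rho e_1,2\epsilon^2)$. Then $Q_\epsilon^-(z)\subset Q$. The phase is constant in $Q_\rho^-(z)$, while the axis $x=0$ lies in $\Gamma_v$. Hence $\rho\leqslant\rho_0\leqslant4\rho$. The lower bound for $|D^2u(z)|$ follows from Lemma~\ref{wedge} with $\kappa=R=1$ and $r=4\rho/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-thm}(b)]
The solution will be a small perturbation of a large caloric function. Its $\alpha$-level set passes through one point twice, at two different angles, and then retreats.

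We work in $Q=\,]0,\pi[^n\times\,]0,2]$ and choose $\beta>\sup u$ at the end. This is no restriction: the map $u\mapsto\alpha+\lambda^2(u-\alpha)(x/\lambda,t/\lambda^2)$ with small $\lambda$ then gives an example for any prescribed $\beta>\alpha$.

\emph{Step 1: the caloric function.} A nontrivial linear combination of $m$ distinct real exponentials has at most $m-1$ real zeros, counted with multiplicity. Hence there is a combination $F(t)$ of $1,e^{-4t},e^{-16t},e^{-36t}$ such that
$$
F(0)=F(1)=F'(1)=0,\qquad F(t)>0\quad\text{for all other }t>0 .
$$
There is also a combination $G(t)$ of $e^{-t}$ and $e^{-9t}$ with $G(0)=1$ and $G(1)=-e^{-1}$. Choose the coefficients of
$$
p(x_2,t)=\sum_{k=0}^6c_ke^{-k^2t}\cos kx_2
$$
so that $p(\pi/2,t)=F(t)$ and $D_2p(\pi/2,t)=G(t)$. This is possible because the first condition involves only even $k$ and the second only odd $k$. Fix $\kappa\in\,]0,1]$ with $\kappa e^t|p|\leqslant1/4$ for $0\leqslant t\leqslant2$, and set
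$$
U(x,t)=-e^{-t}\cos x_1+\kappa\,p(x_2,t).
$$

\emph{Step 2: the solution.} Let $\mathcal K$ be the set of continuous functions $w$ on $\R^n\times[0,2]$ that are even and $2\pi$-periodic in each $x_i$ and satisfy $|w|\leqslant C_0$, $|Dw|\leqslant C_0$. Here $C_0$ is chosen so that these bounds hold for the heat potential $\int_0^te^{(t-s)\Delta}g(s)\,ds$ of any $g$ with $|g|\leqslant1$. The set $\mathcal K$ is convex and closed in the uniform norm.

For $w\in\mathcal K$ put $Z_w=e^t(U+w/A)$. If $A$ is large, then for all $w\in\mathcal K$
\begin{equation}\label{transversal}
\begin{gathered}
Z_w<0\ \text{ for }x_1\in[0,\tfrac\pi4],\qquad Z_w>0\ \text{ for }x_1\in[\tfrac{3\pi}4,\pi],\\
D_1Z_w\geqslant\tfrac12\ \text{ for }x_1\in[\tfrac\pi4,\tfrac{3\pi}4].
\end{gathered}
\end{equation}
Let $m_w(x,t)=\min_{0\leqslant s\leqslant t}Z_w(x,s)$. Put $h_w=1$ where $m_w>0$ and $h_w=-1$ elsewhere, and define
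$$
\mathcal Tw=-\int_0^te^{(t-s)\Delta}h_w(s)\,ds .
$$
The operator $\mathcal T$ maps $\mathcal K$ into a precompact subset of $\mathcal K$. The function $m_w$ inherits the properties (\ref{transversal}), so its zero set has measure zero. Therefore uniform convergence $w_k\to w$ implies $h_{w_k}\to h_w$ a.e., and $\mathcal T$ is continuous. By Schauder's theorem it has a fixed point $w$.

Put $u=\alpha+AU+w=\alpha+Ae^{-t}Z_w$. Then $H[u]=h_w$, $u\in W^{2,1}_q(Q)$ for all $q<\infty$, and the Neumann condition holds by symmetry. For $\beta>\sup u$, the function $h_w$ is exactly the relay $h[u]$ with the initial phase stated in the theorem. Moreover, $\varphi=\alpha+AU(\cdot,0)$, and $D_1u>0$ on $\{u=\alpha\}$ by (\ref{transversal}).

\emph{Step 3: the corner.} Let $x^0=(\pi/2,\dots,\pi/2)$, $\nu_0=e_1+\kappa e_2$ and $\nu_1=e_1-\kappa e_2$. The function $Z^0=e^tU$ satisfies
$$
Z^0(x^0,t)=\kappa e^tF(t),\qquad DZ^0(x^0,j)=\nu_j\quad(j=0,1).
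$$
Let $\theta$ be given by Lemma~\ref{wedge}. Choose first $\sigma\in\,]0,1/4[$ and then a small ball $B$ centred at $x^0$ such that, with $I_0=[0,\sigma]$ and $I_1=[1-\sigma,1+\sigma]$,
$$
|DZ^0-\nu_j|\leqslant\theta/2\ \text{ in }B\times I_j,\qquad\inf_{B\times([0,2]\setminus(I_0\cup I_1))}Z^0>0 .
$$
These choices do not depend on $A$. Since $Z_w-Z^0$ and its gradient are $O(1/A)$, for large $A$ the same inequalities hold for $Z_w$, with $\theta$ in place of $\theta/2$.

Put $m_j(x)=\min_{t\in I_j}Z_w(x,t)$. Then
\begin{equation}\label{frozen}
h[u](x,t)=1\iff m_0(x)>0\ \text{ and }\ m_1(x)>0\qquad(x\in B,\ \tfrac54\leqslant t\leqslant2).
\end{equation}
The functions $\psi_j(y)=m_j(x^0+y)-\nu_j\cdot y$ are Lipschitz with constant $\theta$, and $\psi_j(0)=O(1/A)$. For $y$ in the plane spanned by $e_1$ and $e_2$, the system $m_0(x^0+y)=m_1(x^0+y)=0$ reads
$$
y_1=-\frac{\psi_0(y)+\psi_1(y)}2,\qquad y_2=-\frac{\psi_0(y)-\psi_1(y)}{2\kappa}.
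$$
The right-hand side has Lipschitz constant at most $\sqrt2\,\theta/\kappa<1/2$ and is $O(1/A)$ at $y=0$. By the contraction principle, for large $A$ there is $x^*\in B$ with $m_0(x^*)=m_1(x^*)=0$. We now fix $A$, and choose $R$ with $B_R(x^*)\subset B$. For $|y|<R$,
$$
\Big|\min_{j=0,1}m_j(x^*+y)-(y_1-\kappa|y_2|)\Big|\leqslant\theta|y| .
$$
So $S=\{y\in B_R:\ m_0(x^*+y)>0,\ m_1(x^*+y)>0\}$ satisfies (\ref{wedge-cond}).

By (\ref{frozen}), $h[u]$ does not depend on $t$ in $B\times\,]5/4,2[$. Hence $\partial_tu$ is caloric, and therefore smooth, there. The function $u(x,7/4)-2\Psi(x-x^*)$ has Laplacian $\partial_tu-1$ in $B_R(x^*)$, so it is smooth in this ball as well. For $z_r=(x^*+re_1,7/4)$, Lemma~\ref{wedge} now gives
$$
\liminf_{r\to0}\frac{|D^2u(z_r)|}{\log(1/r)}>0 .
$$
For small $r$ the phase is constant near $z_r$ and in $Q^-_{r/4}(z_r)$. On the other hand, $\{x^*\}\times\,]5/4,2[\,\subset\Gamma_v$, because $\alpha<u<\beta$ there and both $S$ and its complement contain a truncated open cone with vertex $0$. Thus $r/4\leqslant\rho_0(z_r)\leqslant r$, and the proof is complete.
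\end{proof}

\section{Appendix}

We list the results on the linear heat equation that were used above.

\begin{fact}[{see \cite[Chapters II and IV]{LSU67}}]\label{linear}
Let $|H[w]|\leqslant1$ and $|w|\leqslant A$ in $Q_1^-$. For all $r<1$ and $1<q<\infty$,
$$
\|w\|_{W^{2,1}_q(Q_r^-)}+\sup_{Q_r^-}|Dw|\leqslant C(n,r,q)(1+A).
$$
Moreover, $Dw$ is H\"older continuous in $\overline{Q_r^-}$, and in $Q^-_{1/2}$ we have
$$
|w(x,t)-w(0)-Dw(0)\cdot x|\leqslant C(1+A)(|x|+|t|^{1/2})^{3/2}.
$$
\end{fact}

\begin{fact}[{see \cite[Lemma 4.1]{AU15a} and \cite[Theorem 6.17]{Lie96}}]\label{sub}
Let $w$ be continuous in an open set, with $Dw\in L^2_{loc}$. If $H[w]\geqslant0$ in $\{w>0\}$, then $w_+$ is sub-caloric in the whole set. If this set contains $Q^-_{3/4}$, then
$$
\sup_{Q^-_{1/2}}w_+\leqslant C\|w_+\|_{L^2(Q^-_{3/4})}.
$$
\end{fact}

The next fact is standard. Since the form of the constants matters to us, we include the proof, which follows the method of \cite{Wa06}.

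\begin{fact}\label{approx}
Let $w\in C(\overline{Q_R^-})$, $|H[w]|\leqslant1$ and $|w|\leqslant A$. For each $r\in\,]0,R/2]$ there is a caloric polynomial $P(x,t)=p(x)+bt$, with $\deg p\leqslant2$, such that
$$
\sup_{Q_r^-}|w-P|\leqslant Cr^2\Big(1+\frac{Ar}{R^3}\Big),\qquad|D^2P|\leqslant C\Big(\frac A{R^2}+\log\frac Rr\Big).
$$
Furthermore,
\begin{equation}\label{osc-grad}
\sup_{Q^-_{r/2}}|Dw-Dw(0)|\leqslant Cr\Big(\frac A{R^2}+\log\frac Rr\Big).
\end{equation}
\end{fact}

\begin{proof}
Put $r_k=2^{-k}R$, and let $w_k$ be the caloric function in $Q^-_{r_k}$ that equals $w$ on $\partial'Q^-_{r_k}$. By the maximum principle, $|w-w_k|\leqslant r_k^2$. The functions $v_0=w_0$ and $v_k=w_k-w_{k-1}$ are caloric in $Q^-_{r_k}$, with $|v_0|\leqslant A$ and $|v_k|\leqslant5r_k^2$ for $k\geqslant1$.

Let $P_k$ be the Taylor polynomial of $v_k$ at the origin of parabolic degree two. It is caloric. For $r\leqslant r_k/2$, the interior derivative estimates give
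$$
|D^2P_k|\leqslant Cr_k^{-2}\sup|v_k|,\qquad\sup_{Q_r^-}|v_k-P_k|\leqslant C(r/r_k)^3\sup|v_k| .
$$
Choose $m\geqslant0$ with $r_{m+2}<r\leqslant r_{m+1}$ and put $P=P_0+\dots+P_m$. Then $|D^2P|\leqslant C(AR^{-2}+m)$, and in $Q_r^-$
$$
|w-P|\leqslant r_m^2+CA\frac{r^3}{R^3}+C\sum_{k=1}^m\frac{r^3}{r_k}\leqslant Cr^2\Big(1+\frac{Ar}{R^3}\Big).
$$
By Fact~\ref{linear} and scaling, $|D(w-P)|\leqslant Cr(1+AR^{-2})$ in $Q^-_{r/2}$. Since $|DP-DP(0)|\leqslant r|D^2P|$ there, (\ref{osc-grad}) follows.
\end{proof}

The following is a consequence of Caffarelli's monotonicity formula \cite{Ca93}.

\begin{fact}[{see \cite[Facts 7.3 and 7.4]{AU15a}}]\label{ACF}
Let $v$ be continuous in $\overline{Q_R^-(z)}$ and smooth near $z$, with $v(z)=0$. If $v_+$ and $v_-$ are sub-caloric in $Q_R^-(z)$, then
$$
|Dv(z)|\leqslant CR^{-1}\sup_{Q_R^-(z)}|v| .
$$
\end{fact}

\begin{fact}[{see \cite[Section 3.1.5]{Lu95}}]\label{semigroup}
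Let $\mathcal U$ be a bounded domain with smooth boundary. The Dirichlet and Neumann heat semigroups $e^{t\Delta}$ are contractive and analytic in $L^\infty(\mathcal U)$. In particular,
$$
\|\partial_t^2e^{t\Delta}g\|_{L^\infty(\mathcal U)}\leqslant C(\mathcal U,T)\,t^{-2}\|g\|_{L^\infty(\mathcal U)}\quad\text{for}\quad0<t\leqslant T .
$$
\end{fact}

\end{document}
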